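# Water-Filling is Minimax Optimal by Double Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** When divisible resources arrive online and each must be split among its compatible agents, water-filling serves the least loaded of them first. Banerjee, Deo-Campo Vuong and Kleinberg proved that this policy is minimax optimal in the majorization order, for every fixed number of agents, number of resources and total quantity. Their proof passes through a series of transformations of the input. Their later proof uses transport plans and Gale's demand theorem, and does not preserve the number of resources.

We prove the original theorem, at full strength, in about a page. The proof counts one quantity in two ways: the supply compatible with the $k$ agents that water-filling leaves poorest. It uses no flows or duality, and it examines only one run of water-filling. The same count identifies the worst-case inputs and extends to polymatroid constraints.

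## 1 Introduction

Dividing a supply evenly is difficult when it arrives in installments and each installment can go to only some recipients. A food bank, for instance, must send today's donation to the pantries able to store it before learning which pantries can use tomorrow's. The natural rule is *water-filling*, which always serves the eligible recipients who have received the least so far.

Banerjee, Deo-Campo Vuong and Kleinberg [BDK26a] showed that this rule has the best possible worst case, essentially regardless of how evenness is measured. The rule takes one line to state, but their proofs [BDK26a, BDK26b] need considerable structure theory. How much of that theory does the theorem require?

### 1.1 Overview of Results and Techniques

We reprove the main theorem of [BDK26a], stated below as Theorem 1. Given an input $E$ and a rival policy $\mathcal A$, it asks for a nested input $E'$ of the same size with two properties. The rival's expected loads on $E'$ must be no more equitable than the water-filling loads on $E$. The hindsight optimum of $E'$ must be at least as equitable as that of $E$.

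Number the agents so that their final water-filling loads satisfy $w(1)\le\dots\le w(n)$. Let $Q_k$ be the total quantity of the requests compatible with at least one of the agents $1,\dots,k$. We count $Q_k$ twice.

- Water-filling never uses these requests to lift anyone above $w(k)$. This bounds $Q_k$ from above.
- The adversary offers the same quantities to $\mathcal A$ in phases, so that $Q_k$ has arrived by the end of phase $k$. After each phase it retires the poorest remaining agent. If the agent retired after phase $k$ has expected load $a(k)$, then everyone who remains has at least $a(k)$. This bounds $Q_k$ from below.

Together the two counts give
$$a(1)+\dots+a(k)+(n-k)\,a(k)\;\le\;Q_k\;\le\;w(1)+\dots+w(k)+(n-k)\,w(k).$$
Hence there is no first index at which a prefix sum of $a$ exceeds that of $w$, which is the desired majorization. The hindsight comparison holds because, after renaming agents, the adversary has only enlarged neighborhoods.

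The complete proof consists of Observations 1 and 2 and Sections 4 and 5. The rest of the paper gives definitions and consequences.

### 1.2 Related Work

**Earlier Proofs of the Theorem.** The proof in [BDK26a] deletes the edges that water-filling leaves unused, reorders the requests by water level with a particular tie-breaking rule, and enlarges the neighborhoods to a chain. It shows that the first two operations preserve the water-filling allocation, that the third makes it less equitable, and that the deleted edges are eventually restored. A further induction compares water-filling with the rival on nested inputs.

The streamlined proof in [BDK26b] is the closest to ours, and we compare with it as outlined in Sections 1.4.2 and 2.1 of that paper. It builds a transport plan in each round between water-filling and a hindsight optimum. It then combines the plans, applies Gale's demand theorem, and invokes a tailored sufficient condition for majorization. A separate induction again handles the rival. That proof covers polymatroid constraints and preserves the hindsight optimum up to relabeling. As its authors note, it loses the guarantee for a fixed number of requests.

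Our Lemma 1, a single chain of inequalities, replaces both the transformations and the transport argument. Grouping the requests by their poorest neighbor lets us compare $E$ directly with the rival's run and keep the number of requests. Observation 1 serves the same purpose as the sufficient condition in [BDK26b], and we claim no novelty for it.

**Online Matching and Triangular Inputs.** Triangular inputs go back to Karp, Vazirani and Vazirani [KVV90]. Retiring the least loaded agent is a standard adversary strategy [HTW24, Theorem A.4]. We take its expected-load form from [BDK26a, Algorithm 2], and the inequality in our Lemma 2 is a rearrangement of one used to analyze that algorithm. Feige [Fei20] proved that triangular inputs are exactly worst-case for water-filling in fractional matching, using graph modifications and an averaging process.

**Load Balancing and Level Arguments.** Cutting a greedy schedule at a given level, and asking which jobs can lie on each side, is the idea behind the analysis of Azar, Naor and Rom [ANR95]. Lemma 1 is a count of this kind. For indivisible resources, Deo-Campo Vuong [Deo26] proves a counterpart of the theorem using conjugate partitions. The viewpoints are related, since for an integer vector $v$ the capped sums $\sum_i\min(v(i),\gamma)$ at integer levels $\gamma$ are the prefix sums of its conjugate.

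## 2 Preliminaries

Write $[k]=\{1,\dots,k\}$ and $v(S)=\sum_{i\in S}v(i)$. The vector $v^\uparrow$ lists the entries of $v$ in nondecreasing order.

### 2.1 Setting and Problem Statement

There are $n$ agents. A *request sequence* $E=((N_t,q_t))_{t\in[m]}$ consists of nonempty neighborhoods $N_t\subseteq[n]$ and quantities $q_t>0$. The set $\mathcal E_{n,m,q}$ contains the sequences with $m$ requests and total quantity $q$. Its subset $\mathcal E^{\mathrm{nest}}_{n,m,q}$ contains the *nested* ones, for which $N_1\supseteq\dots\supseteq N_m$.

An allocation of request $t$ is a vector $x_t\in\mathbb R^n_{\ge0}$ supported on $N_t$ with sum $q_t$. The loads after $t$ requests are $\ell_t=x_1+\dots+x_t$, and $\Delta(E)$ is the set of attainable final loads.

A *policy* $\mathcal A$ chooses $x_t$, possibly at random, without seeing later requests. It may know $n$, $m$ and $q$. Its final load vector is $\mathcal A(E)$.

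For an objective $f$ to be maximized and a factor $\alpha\ge0$, the *$\alpha$-regret* of $\mathcal A$ is
$$\mathrm{Reg}_{\alpha,f}(\mathcal A)=\sup_{E\in\mathcal E_{n,m,q}}\Big(\alpha\max_{v\in\Delta(E)}f(v)-\mathbb E\,f(\mathcal A(E))\Big).$$
Minimization of $g$ is the case $f=-g$.

### 2.2 Majorization

**Definition 1 (Majorization).** For $u,v\in\mathbb R^n_{\ge0}$ with equal sums, $u\preceq v$ means that $u^\uparrow([k])\ge v^\uparrow([k])$ for all $k\in[n]$. A function $f$ is *Schur-concave* if $u\preceq v$ implies $f(u)\ge f(v)$.

Thus $u\preceq v$ says that $u$ is at least as equitable as $v$. We write $u\sim v$ when $u$ is a permutation of $v$.

The *hindsight optimum* $\mathrm{OPT}(E)$ is the vector in $\Delta(E)$ with $\mathrm{OPT}(E)\preceq v$ for all $v\in\Delta(E)$. Its existence is classical [Fuj80, DR89] and is needed only for the theorem's statement to make sense. Appendix B includes a proof.

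For any $v\in\mathbb R^n$, sorted or not, put
$$T_k(v)=v([k])+(n-k)\,v(k).$$

**Observation 1 (Comparison).** *Let $w,a\in\mathbb R^n_{\ge0}$ have equal sums, with $w$ nondecreasing. If $T_k(a)\le T_k(w)$ for all $k\in[n]$, then $w\preceq a$.*

*Proof.* Suppose $a([k])>w([k])$ for some $k$, and take the least such $k$. Then $a(k)>w(k)$, so $T_k(a)>T_k(w)$, a contradiction. Therefore $a^\uparrow([k])\le a([k])\le w([k])=w^\uparrow([k])$ for all $k$. ∎

### 2.3 Water-Filling

**Definition 2 (Water-Filling).** The policy $\mathrm{WF}$ chooses $x_t$ to maximize $\min_{i\in N_t}\ell_t(i)$.

**Observation 2 (Recipients Are Lowest).** *Under $\mathrm{WF}$, if $x_t(i)>0$ and $j\in N_t$, then $\ell_t(i)\le\ell_t(j)$.*

*Proof.* Otherwise $i$ lies strictly above the minimum. Taking a small amount from $x_t(i)$ and sharing it among the other agents of $N_t$ would raise that minimum. ∎

## 3 Main Results

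### 3.1 Minimax Optimality of Water-Filling

**Theorem 1 (Majorization Minimality; [BDK26a, Theorem 1]).** *Let $n,m\in\mathbb N$ and $q>0$. For every policy $\mathcal A$, possibly randomized, and every $E\in\mathcal E_{n,m,q}$, some $E'\in\mathcal E^{\mathrm{nest}}_{n,m,q}$ satisfies*
$$\mathrm{WF}(E)\preceq\mathbb E[\mathcal A(E')]\qquad\text{and}\qquad\mathrm{OPT}(E')\preceq\mathrm{OPT}(E).$$

Renaming the agents of $E$ only permutes $\mathrm{WF}(E)$ and $\mathrm{OPT}(E)$. We therefore assume from now on that $w=\mathrm{WF}(E)$ is nondecreasing, and define
$$Q_k=\sum_{t:\;N_t\cap[k]\ne\emptyset}q_t .$$
The theorem comes from two lemmas, one for each count.

**Lemma 1 (Water-Filling Count).** *For every $k\in[n]$, we have $Q_k\le T_k(w)$.*

**Lemma 2 (Rival Count).** *Let $\mathcal A$ be a policy, and let $B_1,\dots,B_n$ be finite, possibly empty, lists of positive quantities. There is a permutation $\pi$ of $[n]$ with the following property. Let $E'$ offer the quantities of $B_1,\dots,B_n$ in that order, one request per quantity, with neighborhood $\{\pi(k),\dots,\pi(n)\}$ for those in $B_k$. Let $a(k)$ be the expected final load of agent $\pi(k)$ when $\mathcal A$ runs on $E'$. Then for every $k\in[n]$,*
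$$T_k(a)\le\text{the total quantity in }B_1,\dots,B_k .$$

The regret guarantees of [BDK26a] follow as they do there (see Appendix B).

**Corollary 1 (Minimax Regret).** *Fix $n,m,q$ and $\alpha\ge0$. Then $\mathrm{Reg}_{\alpha,f}(\mathrm{WF})\le\mathrm{Reg}_{\alpha,f}(\mathcal A)$ if $f$ is Schur-concave and $\mathcal A$ is deterministic, or if $f$ is symmetric and concave and $\mathcal A$ is arbitrary.*

### 3.2 Characterizing Worst-Case Sequences

If the number of requests may change, the same lemmas give the explicit worst case found in [BDK26a, BDK26b]. For nondecreasing $b\in\mathbb R^n_{\ge0}$, let $E_b$ be the triangular sequence of requests $(\{k,\dots,n\},b(k))$ for $k=1,\dots,n$, with zero quantities omitted. Define the vector $Hb$ by
$$(Hb)(i)=\sum_{j\le i}\frac{b(j)}{n-j+1}.$$

**Theorem 2 (Triangular Sequences).** *Let $E$ be any request sequence and let $b=\mathrm{OPT}(E)^\uparrow$. Then:*

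1. *$\mathrm{OPT}(E_b)\sim\mathrm{OPT}(E)$ and $\mathrm{WF}(E)\preceq\mathrm{WF}(E_b)=Hb$.*
2. *For every policy $\mathcal A$, some relabeling $E'$ of the agents of $E_b$ satisfies $\mathrm{WF}(E)\preceq\mathbb E[\mathcal A(E')]$.*

## 4 Water-Filling and the Supply of the Poorest Agents

*Proof of Lemma 1.* Let $y(i)$ be the amount that water-filling gives agent $i$ from requests whose neighborhoods meet $[k]$. Then $y([n])=Q_k$ and $y([k])\le w([k])$. It remains to show that $y(i)\le w(k)$ for each of the $n-k$ agents $i>k$.

This is clear if $y(i)=0$. Otherwise let $t$ be the last of these requests with $x_t(i)>0$, and choose $j\in N_t\cap[k]$. By Observation 2, and because loads never decrease,
$$y(i)\le\ell_t(i)\le\ell_t(j)\le w(j)\le w(k).\qquad∎$$

## 5 Arbitrary Policies and Nested Sequences

### 5.1 Retiring the Poorest Agent

> **Algorithm 1 (Adversary).** Start with $S=[n]$. In phase $k=1,\dots,n$:
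>
> 1. For each quantity $r$ in $B_k$, append the request $(S,r)$ to $E'$.
> 2. Let $\pi(k)$ be an agent of $S$ whose expected load under $\mathcal A$ is currently least, and remove it from $S$.

Since $\mathcal A$ is online, the expectations in step 2 depend only on the requests already appended. So $E'$ is a fixed sequence that does not depend on the outcomes of the policy's coin flips.

*Proof of Lemma 2.* Run Algorithm 1. During phase $k$ we have $S=\{\pi(k),\dots,\pi(n)\}$, so $E'$ has the stated form.

A removed agent receives nothing further. Hence at the end of phase $k$, the agents $\pi(1),\dots,\pi(k)$ have expected loads $a(1),\dots,a(k)$. By the choice of $\pi(k)$, each of the other $n-k$ agents has expected load at least $a(k)$ at that moment. These $n$ expected loads add up to the total quantity in $B_1,\dots,B_k$. ∎

### 5.2 Combining the Counts

*Proof of Theorem 1.* Place $q_t$ in the list $B_k$ with $k=\min N_t$, and take $\pi$, $E'$ and $a$ from Lemma 2. Each request of $E$ yields exactly one request of $E'$, with the same quantity. Thus $E'\in\mathcal E^{\mathrm{nest}}_{n,m,q}$.

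The lists $B_1,\dots,B_k$ have total quantity $Q_k$. Lemmas 2 and 1 therefore give
$$T_k(a)\le Q_k\le T_k(w)\qquad\text{for all }k\in[n].$$
Both $a$ and $w$ sum to $q$, so Observation 1 yields $\mathrm{WF}(E)=w\preceq a\sim\mathbb E[\mathcal A(E')]$.

Finally, if $k=\min N_t$, then $\pi(N_t)\subseteq\{\pi(k),\dots,\pi(n)\}$, which is the neighborhood of the corresponding request of $E'$. So any allocation of $E$ becomes an allocation of $E'$ when each agent $i$ is renamed $\pi(i)$. In particular $\Delta(E')$ contains a permutation of $\mathrm{OPT}(E)$, and hence $\mathrm{OPT}(E')\preceq\mathrm{OPT}(E)$. ∎

**Example.** The running example of [BDK26a] has requests $(\{2,4\},2)$, $(\{1,2,3\},5)$, $(\{3\},2)$, $(\{2,4\},1)$ and $(\{3,4\},2)$, with $w=(2,2,4,4)$. The lists are $B_1=(5)$, $B_2=(2,1)$ and $B_3=(2,2)$, and $B_4$ is empty. The values $Q_k$ are $5,8,12,12$, and the values $T_k(w)$ are $8,8,12,12$. A rival that splits every request evenly ends with $a=(5/4,\,9/4,\,17/4,\,17/4)\succeq w$.

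## 6 Worst-Case Sequences

*Proof of Theorem 2.* In any allocation of $E$, the agents in $[k]$ receive at most $Q_k$ in total. With Lemma 1, this gives
$$b([k])\le\mathrm{OPT}(E)([k])\le Q_k\le T_k(w).\tag{1}$$

For part 1, giving each quantity $b(k)$ to agent $k$ shows that $b\in\Delta(E_b)$. Every $v\in\Delta(E_b)$ has $v^\uparrow([k])\le v([k])\le b([k])$, so $\mathrm{OPT}(E_b)=b$.

On $E_b$, the neighbors of each arriving request have equal loads. Water-filling therefore splits each request evenly, and $\mathrm{WF}(E_b)=Hb$. For $j\le k$, the coefficient of $b(j)$ in $T_k(Hb)$ is $\frac{(k-j+1)+(n-k)}{n-j+1}=1$. Thus $T_k(Hb)=b([k])$, and (1) with Observation 1 gives $w\preceq Hb$.

For part 2, apply Lemma 2 with $B_k=(b(k))$, leaving $B_k$ empty if $b(k)=0$. The resulting $E'$ is a relabeling of $E_b$, and $T_k(a)\le b([k])\le T_k(w)$ by (1). Observation 1 gives $w\preceq a$. ∎

## References

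[ANR95] Y. Azar, J. Naor and R. Rom. The competitiveness of on-line assignments. *Journal of Algorithms* 18(2), 1995.

[BDK26a] S. Banerjee, R. N. Deo-Campo Vuong and R. Kleinberg. Water-filling is universally minimax optimal. arXiv:2603.26893, 2026.

[BDK26b] S. Banerjee, R. N. Deo-Campo Vuong and R. Kleinberg. Majorization minimax optimality: a new analysis paradigm for online resource allocation. arXiv:2612.04735, 2026.

[Deo26] R. N. Deo-Campo Vuong. Optimal online equitable allocation with indivisible resources. arXiv:2606.08328, 2026.

[DR89] B. Dutta and D. Ray. A concept of egalitarianism under participation constraints. *Econometrica* 57(3), 1989.

[Edm70] J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 1970.

[Fei20] U. Feige. Tighter bounds for online bipartite matching. In *Building Bridges II*, 2020. arXiv:1812.11774.

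[Fuj80] S. Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. *Mathematics of Operations Research* 5(2), 1980.

[HTW24] Z. Huang, Z. G. Tang and D. Wajc. Online matching: a brief survey. arXiv:2407.05381, 2024.

[KVV90] R. M. Karp, U. V. Vazirani and V. V. Vazirani. An optimal algorithm for on-line bipartite matching. *STOC*, 1990.

[MOA11] A. W. Marshall, I. Olkin and B. C. Arnold. *Inequalities: Theory of Majorization and Its Applications*, 2nd edition. Springer, 2011.

## A Adaptive Adversaries

An adversary that observes the policy's allocations can run Algorithm 1 with realized loads in place of expected loads. The proofs in Section 5 then apply to each run separately. On every run the resulting sequence $E'$ lies in $\mathcal E^{\mathrm{nest}}_{n,m,q}$, with $\mathrm{WF}(E)\preceq\mathcal A(E')$ and $\mathrm{OPT}(E')\preceq\mathrm{OPT}(E)$. This recovers the adaptive form of Theorem 1 in [BDK26a, Appendix A].

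## B Deferred Proofs

*Existence of the hindsight optimum.* Let $u$ be the unique minimizer of $\sum_i u(i)^2$ over the compact convex set $\Delta(E)$, and fix an allocation attaining it. If request $t$ gives a positive amount to $i$, and $j\in N_t$, then $u(i)\le u(j)$. Otherwise a small transfer from $i$ to $j$ would lower the sum of squares.

Take $v\in\Delta(E)$ and $k\in[n]$, and put $\gamma=v^\uparrow(k)$ and $L=\{i:u(i)\le\gamma\}$. The allocation attaining $u$ sends every request that meets $L$ entirely into $L$, so $v(L)\le u(L)$. Therefore
$$v^\uparrow([k])+(n-k)\gamma=\sum_i\min(v(i),\gamma)\le v(L)+(n-|L|)\gamma\le\sum_i\min(u(i),\gamma)\le u^\uparrow([k])+(n-k)\gamma .$$
Hence $u\preceq v$. Any other feasible vector with this property is a permutation of $u$, so it has the same sum of squares and equals $u$. ∎

*Proof of Corollary 1.* Symmetric concave functions are Schur-concave [MOA11, Proposition 3.C.2]. So in both cases $\mathrm{OPT}(E)$ maximizes $f$ on $\Delta(E)$. For $E\in\mathcal E_{n,m,q}$ and the sequence $E'$ of Theorem 1,
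$$\alpha f(\mathrm{OPT}(E))-f(\mathrm{WF}(E))\le\alpha f(\mathrm{OPT}(E'))-f(\mathbb E[\mathcal A(E')])\le\alpha f(\mathrm{OPT}(E'))-\mathbb E f(\mathcal A(E')).$$
The last step is an equality for deterministic $\mathcal A$ and is Jensen's inequality for concave $f$. Take the supremum over $E$. ∎

## C Polymatroid Constraints

Theorem 2 also holds in the more general setting of [BDK26b]. Request $t$ is now a monotone submodular function $\rho_t$ on subsets of $[n]$ with $\rho_t(\emptyset)=0$. Its allocations are the *bases* of $\rho_t$: vectors $x\ge0$ with $x(S)\le\rho_t(S)$ for all $S$ and $x([n])=\rho_t([n])$. We take water-filling to choose the base minimizing $\sum_i\ell_t(i)^2$. The earlier model is the case $\rho_t(S)=q_t\mathbf 1\{S\cap N_t\ne\emptyset\}$. The hindsight optimum still exists [Fuj80, DR89].

As before, label the agents so that $w$ is nondecreasing. Set $Q_k=\sum_t\rho_t([k])$, which bounds the total load of $[k]$ in every allocation. Only Lemma 1 needs a new proof.

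We use the optimality condition of the greedy algorithm [Edm70]: if a base $x$ of $\rho$ minimizes $\langle c,x\rangle$ over all bases, then $x(L)=\rho(L)$ for every set of the form $L=\{i:c(i)\le\gamma\}$. By first-order optimality, this applies to $x_t$ with $c=\ell_t$.

Take $\gamma=w(k)$ and $L_t=\{i:\ell_t(i)\le\gamma\}$. Then $[k]\subseteq L_t$, so
$$\rho_t([k])\le\rho_t(L_t)=x_t(L_t)\le\sum_i\Big(\min(\ell_t(i),\gamma)-\min(\ell_{t-1}(i),\gamma)\Big).$$
Summing over $t$, with $\ell_0=0$, gives $Q_k\le\sum_i\min(w(i),w(k))=T_k(w)$. Section 6 now applies unchanged and recovers Theorems 1 and 2 of [BDK26b]. As in that paper, the number of requests is not preserved in this setting.
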